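\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nmax}{n_{\max}}
\newcommand{\nmin}{n_{\min}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of GWP and quasi-invariance for FNLS]{A short proof of global well-posedness and quasi-invariance for fractional nonlinear Schr\"odinger equations with Gaussian data of negative regularity}
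\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized cubic fractional Schr\"odinger equation on the circle, with dispersion $(-\partial_x^2)^\al$, $\al>1$, and Gaussian initial data with covariance $(1-\partial_x^2)^{-s}$. Forlano and Tolomeo proved almost sure global well-posedness, polynomial growth bounds and quasi-invariance for $s_*(\al)<s\le\frac12$. We give a short proof of their theorem, which works in the strictly larger range $\max(\frac14,1-\frac\al2)<s\le\frac12$.

Global well-posedness turns out to be deterministic, once one uses that the Fourier coefficients of the data are bounded. It follows from a contraction argument in which every Fourier mode is measured in $C^{1/2}_t$, and from the almost conservation of a weighted mass. Quasi-invariance then needs only a first moment bound on the increment of the Cameron--Martin norm.
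\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the renormalized fractional nonlinear Schr\"odinger equation (FNLS)
\begin{equation}\label{FNLS}
\begin{cases}
i\partial_t u+(-\partial_x^2)^\al u\pm\big(|u|^2-2\int_\T|u|^2dx\big)u=0,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $\al>1$ and $\T=\R/2\pi\Z$ carries the Lebesgue measure of total mass one. The initial datum is sampled from the law $\mu_s$ of the random series
\begin{equation}\label{u0}
u_0=\sum_{n\in\Z}\frac{g_n}{\jb n^s}e^{inx},\qquad \jb n=(1+n^2)^{\frac12},
\end{equation}
in which the $g_n$ are independent standard complex Gaussians, $\E|g_n|^2=1$. The series lies almost surely in $H^\sigma(\T)$ exactly when $\sigma<s-\frac12$. In particular its mass is infinite when $s\le\frac12$.

For data this rough, one asks whether the solutions are global, and whether their law stays absolutely continuous with respect to $\mu_s$. The second property is called \emph{quasi-invariance}. Bourgain \cite{Bo94} showed how to obtain global solutions from an invariant measure, and Tzvetkov \cite{Tz} began the study of quasi-invariance for Hamiltonian PDEs. For \eqref{FNLS}, quasi-invariance is known for $s>\frac12$ by work of Forlano--Trenberth \cite{FTr} and Forlano--Seong \cite{FS}, and for $\al=2$, $s>\frac3{10}$ by work of Oh--Seong \cite{OS}. On the deterministic side, \eqref{FNLS} is globally well-posed in $H^\sigma$ for $\sigma\ge\frac{1-\al}3$; see Brun--Li--Liu--Zine \cite{BLLZ} and the earlier papers \cite{MT,OW}.

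Forlano and Tolomeo \cite[Theorem 1.1]{FT} answered both questions, with polynomial bounds on the solutions, for $s_*(\al)<s\le\frac12$. Here
\begin{equation}\label{sstar}
s_*(\al)=
\begin{cases}
\frac14\big(\sqrt{68\al^2-52\al+9}-10\al+7\big)&\text{if }1<\al\le\al_0,\\
\frac12\big(\sqrt{4\al^2-2\al+1}-2\al+1\big)&\text{if }\al>\al_0,
\end{cases}
\end{equation}
and $\al_0=\frac1{32}(35+\sqrt{105})$. For $\al$ near $1$, this goes below the Sobolev theory. Their proof starts from a probabilistic local theory in Fourier restriction spaces $X^{s,b}_{p,q}$. It then bounds the transported density in $L^p$, by means of a weighted measure, stopping times and the Bou\'e--Dupuis formula, and globalizes by a quasi-invariant version of Bourgain's argument. We know of no other proof of their theorem.

\subsection{Main result}
We prove the theorem of Forlano and Tolomeo without these tools, and in a larger range.

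\begin{theorem}\label{THM:main}
Let $\al>1$ and
\begin{equation}\label{range}
\max\big(\tfrac14,\,1-\tfrac\al2\big)<s\le\tfrac12.
\end{equation}
For either sign in \eqref{FNLS}, the following hold.
\begin{enumerate}
\item[(i)] The equation is globally well-posed, in the sense of Theorem \ref{THM:det}, on a Banach space of full $\mu_s$-measure. Its flow $\Phi_t$ satisfies $\Phi_t(u_0)-e^{it(-\partial_x^2)^\al}u_0\in C(\R;H^s)$ for $\mu_s$-a.e.\ $u_0$.
\item[(ii)] For every $t\in\R$, the measures $(\Phi_t)_\#\mu_s$ and $\mu_s$ are mutually absolutely continuous.
\item[(iii)] There is $A=A(\al,s)>0$ such that, for every $\sigma<s-\frac12$ and $\mu_s$-a.e.\ $u_0$,
\[
\|\Phi_t(u_0)\|_{H^\sigma}\les_{u_0,\sigma}\jb t^A,\qquad t\in\R.
\]
\end{enumerate}
\end{theorem}

The lower bound in \eqref{range} is strictly smaller than $s_*(\al)$ for every $\al>1$. To see this, note that $\frac43<\al_0<\frac32$. The first radicand in \eqref{sstar} exceeds $(8\al-3)^2$, which gives $s_*(\al)>1-\frac\al2>\frac14$ for $\al\le\al_0$. For $\al>\frac43$, the second radicand exceeds both $(2\al-\frac12)^2$ and $(\al+1)^2$, which gives $s_*(\al)>\frac14$ and $s_*(\al)>1-\frac\al2$.

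To state the well-posedness result, we identify a distribution $f$ on $\T$ with the sequence $(f_n)_{n\in\Z}$ of its Fourier coefficients. Throughout the paper, $a$ and $\dl$ are parameters with
\begin{equation}\label{param}
0\le2a<\dl<\dl_*:=\min\big(\al-1,\tfrac12\big).
\end{equation}
Our phase space is the separable Banach space
\[
E=\big\{f\in H^{-a}:f_n\to0\text{ as }|n|\to\infty\big\},\qquad
\|f\|_E=\max\big(\|f\|_{H^{-a}},\|f\|_{\ell^\infty}\big).
\]
Condition \eqref{range} says that $0\le1-2s<\dl_*$, so it allows the choice $a>\frac12-s$.

The sign in \eqref{FNLS} plays no role in the estimates, and we take it to be $+$. For $\cj n=(n_1,n_2,n_3,n_4)$, put
\begin{gather*}
\Gamma=\{\cj n\in\Z^4:n_1-n_2+n_3=n_4,\ n_2\ne n_1,n_3\},\qquad
\Gamma(n)=\{\cj n\in\Gamma:n_4=n\},\\
\phi=\phi(\cj n)=|n_1|^{2\al}-|n_2|^{2\al}+|n_3|^{2\al}-|n_4|^{2\al}.
\end{gather*}
In the variables $v_n(t)=e^{-it|n|^{2\al}}u_n(t)$, the equation reads
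\begin{equation}\label{veq}
\partial_tv_n=i\sum_{\Gamma(n)}e^{it\phi}v_{n_1}\cj{v_{n_2}}v_{n_3}-i|v_n|^2v_n.
\end{equation}
We call $u$ a \emph{solution} if $(\|v_n\|_{C^{1/2}(I)})_{n\in\Z}\in E$ for every compact time interval $I$, and \eqref{veq} holds after integrating each term in time. We will see that the integrated series converges absolutely.

Let $P_N$ be the projection onto $|n|\le N$. We write $\Phi^N_t(u_0)$ for the solution of the \emph{truncated equation}, in which $P_N$ is applied to the initial datum and to the nonlinearity. This is a finite-dimensional Hamiltonian system that conserves the mass, so its solutions are global.

\begin{theorem}\label{THM:det}
Assume \eqref{param}. For every $u_0\in E$, the equation \eqref{FNLS} has a unique global solution $\Phi_t(u_0)$, and it belongs to $C(\R;E)$. The maps $\Phi_t$ form a group. Locally uniformly in $t$, they are Lipschitz on bounded subsets of $E$, and $\Phi^N_t(u_0)\to\Phi_t(u_0)$ in $E$ as $N\to\infty$. If $R\ge1$ and $\|u_0\|_E\le R$, then
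\begin{equation}\label{growth}
\|\Phi_t(u_0)\|_E\les R\,\big(\jb tR^2\big)^{\frac a{\dl-2a}}.
\end{equation}
\end{theorem}

\subsection{Overview of the proof}
Local well-posedness rests on the following fact: if $f\in C^{1/2}$, then the primitive of $e^{it\phi}f$ has $C^{1/2}$-norm $O(|\phi|^{-1/2})$. We apply it to each term of \eqref{veq} and sum absolute values with the Cauchy--Schwarz inequality. The resonant term $|v_n|^2v_n$, which prevents a contraction argument in $H^{-a}$, is controlled by the $\ell^\infty$ part of the norm. H\"older norms in the variables $v$ were used by Gubinelli \cite{Gub} and Chouk--Gubinelli \cite{CG}. Since we take them mode by mode, we do not need their nonlinear integration theory. The usefulness of bounded Fourier coefficients for the renormalized equation goes back to Christ \cite{Chr} and Gr\"unrock--Herr \cite{GH}.

To globalize, we use the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. This method was applied to \eqref{FNLS} in \cite{BLLZ}, and combined with H\"older norms in time in \cite{CGLLO}. We replace the $H^{-a}$-norm by an equivalent one that agrees with the $L^2$-norm on frequencies below $K$. If the solution has size $M$ in the resulting norm on $E$, then the square of this norm grows by $O(\jb TK^{-\dl}M^4)$ in time $T$. The proof uses the same trilinear estimate as the local theory. Since $M\sim K^a$ and $2a<\dl$, the growth is small compared with $M^2$ for large $K$.

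With a global flow at hand, quasi-invariance follows from Liouville's theorem as soon as
\begin{equation}\label{Delta}
\Delta_N(u_0)=\|\Phi^N_T(u_0)\|_{H^s}^2-\|P_Nu_0\|_{H^s}^2
\end{equation}
is bounded in probability. This change of variables is standard \cite{Tz,DT}, as is the restriction to bounded sets of data \cite{PTV,Kne}. See also the discussion of this increment in \cite{CT}. To estimate $\Delta_N$, we follow \cite{FT}: we expand around the linear solution and put the remainder in $H^s$. The cubic and quartic random terms that arise are those of \cite{FT}. Here they are all controlled by one convergent series, and no random bilinear operators are needed.

Apart from textbook analysis, we quote only Young's inequality for Stieltjes integrals, Gaussian hypercontractivity and Kolmogorov's continuity criterion.

\subsection{Further remarks}

\begin{remark}
The solutions of \cite{FT} are also limits of the truncated dynamics, so they coincide with ours almost surely. Moreover, every smooth solution of \eqref{FNLS} is a solution in our sense. Hence $\Phi_t(u_0)$ is the limit of any sequence of smooth solutions whose data converge to $u_0$ in $E$. Finally, Lemma \ref{LEM:duhamel} shows that the nonlinearity evaluated at $P_Nu$ converges as a space-time distribution, and that \eqref{FNLS} holds with this limit.
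\end{remark}

\begin{remark}
A priori Sobolev bounds below the threshold $\frac{1-\al}3$ were proved in \cite{MT,OW} for dispersion of order three and four, where they give existence without uniqueness. In Theorem \ref{THM:det}, uniqueness comes from propagating the $\ell^\infty$ bound as well. For $\al=1$, Oh and Wang \cite{OW2} proved global well-posedness in Fourier--Lebesgue spaces using complete integrability.
\end{remark}

\begin{remark}
On the way to their main theorem, Forlano and Tolomeo obtain $L^p$ bounds for the transported density of a weighted Gaussian measure. Our argument neither uses nor recovers these intermediate bounds. We make no claim that \eqref{range} is optimal.
\end{remark}

\subsection{Structure of the paper}
Section \ref{SEC:prelim} collects estimates for sums over $\Gamma$ and for oscillatory integrals. Section \ref{SEC:lwp} contains the local theory, and Section \ref{SEC:growth} the global bound for the truncated equation. In Section \ref{SEC:energy} we estimate $\Delta_N$. In Section \ref{SEC:limit} we let $N\to\infty$ and prove both theorems.

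\section{Preliminaries}\label{SEC:prelim}

\subsection{Notation}
Implicit constants may depend on $\al,a,\dl,s$. They never depend on $N$ or on the parameter $K$ introduced below. For $\cj n\in\Gamma$, we set
\[
\nmax=\max_j\jb{n_j},\qquad\nmin=\min_j\jb{n_j},
\]
\[
k=n_1-n_2=n_4-n_3,\qquad l=n_3-n_2=n_4-n_1.
\]
Thus $k$ and $l$ are nonzero integers. For a function $f$ on a compact interval $I$, let
\[
[f]_I=\sup_{t\ne t'\in I}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}},\qquad
\|f\|_I=\sup_I|f|+|I|^{\frac12}[f]_I.
\]
The norm $\|\cdot\|_I$ is submultiplicative and increases with $I$.

\subsection{The phase function and symmetrized derivatives}
For $0<s\le\frac12$, define
\[
\psi=\psi(\cj n)=\jb{n_1}^{2s}-\jb{n_2}^{2s}+\jb{n_3}^{2s}-\jb{n_4}^{2s}.
\]
The set $\Gamma$ is invariant under the maps
\begin{equation}\label{sym}
n_1\leftrightarrow n_3,\qquad n_2\leftrightarrow n_4,\qquad\cj n\mapsto(n_2,n_1,n_4,n_3).
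\end{equation}
The first two preserve $\phi$ and $\psi$, and the third reverses their signs. The next bounds are known \cite{DET,FTr,FT}; we include a proof.

\begin{lemma}\label{LEM:phase}
On $\Gamma$, we have $|\phi|\gtrsim|kl|\,\nmax^{2\al-2}\gtrsim|kl|^\al$ and $|\psi|\le2|kl|^s$.
\end{lemma}

\begin{proof}
The fundamental theorem of calculus gives
\[
|\phi|=2\al(2\al-1)|kl|\int_0^1\!\!\int_0^1|n_2+xk+yl|^{2\al-2}\,dx\,dy.
\]
As a function of $(n_2,k,l)\in\R^3\setminus\{0\}$, the integral is positive, continuous and homogeneous of degree $2\al-2$. It is therefore comparable to $(|n_2|+|k|+|l|)^{2\al-2}\sim\nmax^{2\al-2}$. Also $|kl|\le4\nmax^2$. Finally, $2s\le1$ implies $|\jb x^{2s}-\jb y^{2s}|\le|x-y|^{2s}$, and so $|\psi|\le2\min(|k|,|l|)^{2s}$.
\end{proof}

All our deterministic multilinear estimates come from the next lemma.

\begin{lemma}\label{LEM:sums}
Let $W=\nmax^\dl|\phi|^{-\frac12}$. Then
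\begin{equation}\label{count}
\sup_{n\in\Z}\sum_{\Gamma(n)}W^2\frac{\jb n}{\nmin}<\infty.
\end{equation}
Moreover, for nonnegative sequences $c^1,\dots,c^4$ and distinct $i,j\in\{1,2,3,4\}$,
\begin{align}
\sum_\Gamma W\Big(\frac{\nmax}{\nmin}\Big)^{\frac12}\prod_{r=1}^4c^r_{n_r}&\les\prod_{r=1}^4\|c^r\|_{\ell^2},\label{quad1}\\
\sum_\Gamma\frac{W|\psi|}{\jb{n_i}^s\jb{n_j}^s}\prod_{r=1}^4c^r_{n_r}&\les\prod_{r=1}^4\|c^r\|_{\ell^2}.\label{quad2}
\end{align}
\end{lemma}

\begin{proof}
Let $\eps=\al-1-\dl>0$, so that $W^2\les\nmax^{-2\eps}|kl|^{-1}$. Suppose that one frequency $n_p=n$ is fixed, and that $x,y\in\{k,l,n_1,\dots,n_4\}$ are two variables which then determine $\cj n$. Since $\jb x,\jb y\les\nmax$, we have
\begin{equation}\label{basic}
\sum_{\cj n\in\Gamma:\,n_p=n}\frac{\nmax^{-2\eps}}{\jb x\jb y}\les\sum_{x,y\in\Z}\frac1{\jb x^{1+\eps}\jb y^{1+\eps}}\les1.
\end{equation}
On $\Gamma(n)$, each of $\jb{n_1}+|l|$, $\jb{n_2}+|k|+|l|$ and $\jb{n_3}+|k|$ is at least $\jb n$. Hence
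\[
\frac{\jb n}{\nmin|kl|}\le\frac1{|kl|}+\frac1{\jb{n_1}|k|}+\frac1{\jb{n_2}|k|}+\frac1{\jb{n_2}|l|}+\frac1{\jb{n_3}|l|}.
\]
The bound \eqref{basic}, with $p=4$, applies to each of the five terms and yields \eqref{count}.

For any kernel $G\ge0$ and any index $p$, the Cauchy--Schwarz inequality, applied to $Gc^p_{n_p}$ and the product of the other three factors, gives
\begin{equation}\label{CS}
\sum_\Gamma G\prod_{r=1}^4c^r_{n_r}\le\Big(\sup_n\sum_{\cj n\in\Gamma:\,n_p=n}G^2\Big)^{\frac12}\prod_{r=1}^4\|c^r\|_{\ell^2}.
\end{equation}
In \eqref{quad1}, the symmetries \eqref{sym} allow us to restrict to $\jb{n_4}=\nmax$. The claim then follows from \eqref{CS} and \eqref{count}. The square of the kernel in \eqref{quad2} is at most a constant times
\[
\frac{\nmax^{-2\eps}}{|kl|^{1-2s}(\jb{n_i}\jb{n_j})^{2s}}\le\frac{\nmax^{-2\eps}}{|kl|}+\frac{\nmax^{-2\eps}}{\jb{n_i}\jb{n_j}}.
\]
We conclude by \eqref{CS} and \eqref{basic}, with any $p\notin\{i,j\}$.
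\end{proof}

\subsection{Oscillatory integrals}

\begin{lemma}\label{LEM:osc}
Let $\lambda\in\R\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $f\in C^{1/2}(I)$ and $F'=e^{it\lambda}f$, then $[F]_I\les|\lambda|^{-\frac12}\|f\|_I$.
\item[(ii)] Let $\pi/|\lambda|\le\tau\le1$ and $I_t=[t-\tau,t+\tau]$. For $f\in C^1(\R)$ and $T\ge0$,
\[
\Big|\int_0^Te^{it\lambda}f\,dt\Big|\les|\lambda|^{-\frac12}\Big(\sup_{I_0}|f|+\sup_{I_T}|f|+\int_0^T[f]_{I_t}\,dt\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\pi/|\lambda|$, so that $e^{ih\lambda}=-1$. Consider an interval $[t_0,t_1]$ of length $L$. If $L\le h$, we bound the integral over it by $L\sup_{[t_0,t_1]}|f|$. If $L>h$, we use the identity
\[
2\int_{t_0}^{t_1}e^{it\lambda}f\,dt=\int_{t_0}^{t_1-h}e^{it\lambda}\big(f(t)-f(t+h)\big)dt+\Big(\int_{t_0}^{t_0+h}+\int_{t_1-h}^{t_1}\Big)e^{it\lambda}f\,dt.
\]
In (i), the right-hand side is at most $Lh^{1/2}[f]_I+2h\sup_I|f|$ in modulus. In both cases we get $|F(t_1)-F(t_0)|\le(hL)^{1/2}\|f\|_I$. For (ii), we take $[t_0,t_1]=[0,T]$ and use $|f(t)-f(t+h)|\le h^{1/2}[f]_{I_t}$ and $h\le\min(\tau,h^{1/2})$.
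\end{proof}

We will also use Young's inequality \cite{You}: if $\frac12<\gamma\le1$, $f\in C^{1/2}([0,T])$ and $Z\in C^1([0,T])$, then
\begin{equation}\label{young}
\Big|\int_0^TfZ'\,dt\Big|\les_{T,\gamma}\|f\|_{[0,T]}\|Z\|_{C^\gamma([0,T])}.
\end{equation}

\subsection{Probabilistic tools}
We need the following standard form of Kolmogorov's criterion.

\begin{lemma}\label{LEM:kol}
Let $Z$ be a continuous process on $[0,T]$ with $Z(0)=0$, such that each $Z(t)$ is a polynomial of degree at most three in the variables $g_n,\cj{g_n}$. Suppose that $\E|Z(t)-Z(t')|^2\le D|t-t'|^{2\beta}$ for all $t,t'$, and let $0<\gamma<\beta\le1$. Then
\[
\E\|Z\|_{C^\gamma([0,T])}^2\les_{T,\beta,\gamma}D.
\]
\end{lemma}

\begin{proof}
By hypercontractivity \cite[Theorem 5.10]{Jan}, $\E|Z(t)-Z(t')|^p\les_pD^{p/2}|t-t'|^{p\beta}$ for all $p\ge2$. Apply Kolmogorov's criterion \cite[Theorem I.2.1]{RY} with $\frac1p<\beta-\gamma$.
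\end{proof}

\section{Local well-posedness}\label{SEC:lwp}

\subsection{Function spaces}
Given $K\ge1$, we define two weights on $[1,\infty)$,
\[
m(x)=\min(1,K/x)^a,\qquad\om(x)=\min(1,x/K)^\dl,
\]
and abbreviate $m_n=m(\jb n)$, $\om_n=\om(\jb n)$. Note that $K^{-\dl}\le\om\le1$. Since $2a<\dl<\frac12$, for $1\le y\le x$ we have
\begin{equation}\label{weights}
\frac{\om(x)}{m(x)^2}\le\Big(\frac xK\Big)^\dl,\qquad
\frac{\om(x)}{\om(y)}\le\frac{\om(x)/m(x)}{\om(y)/m(y)}\le\Big(\frac xy\Big)^{\frac12}.
\end{equation}
Indeed, $\om(x)/m(x)$ equals $(x/K)^\dl$ for $x\le K$ and $(x/K)^a$ for $x\ge K$. We equip $E$ with the norms
\[
\|f\|_{E_K}=\max\big(\|mf\|_{\ell^2},\|f\|_{\ell^\infty}\big),\qquad\text{so that}\qquad\|f\|_E\le\|f\|_{E_K}\le K^a\|f\|_E.
\]
For a compact interval $I$ and a sequence $v=(v_n)$ of functions in $C^{1/2}(I)$, put
\[
c^I_n(v)=\sup_I|v_n|+\om_n[v_n]_I,\qquad\|v\|_{X_K(I)}=\|c^I(v)\|_{E_K}.
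\]
The weight $\om$ allows the low modes to vary faster than the high ones.

Let $X_K(I)$ be the Banach space of those $v$ for which $c^I(v)\in E$. As a set, it does not depend on $K$, and it is the class used in our definition of a solution. Every $v\in X_K(I)$ is the limit of $P_Nv$ in $X_K(I)$. Consequently, both $v$ and the corresponding $u$ belong to $C(I;E)$.

If $f$ is a product of at most four factors $v^j_{n_j}$ or $\cj{v^j_{n_j}}$, with $\cj n\in\Gamma$, then the product rule gives
\begin{equation}\label{product}
\sup_I|f|+\om(\nmin)[f]_I\les\prod_jc^I_{n_j}(v^j).
\end{equation}

\subsection{The local well-posedness result}
Given $t_0\in I$, define
\[
\DD(v^1,v^2,v^3)_n(t)=i\sum_{\Gamma(n)}\int_{t_0}^te^{it'\phi}v^1_{n_1}\cj{v^2_{n_2}}v^3_{n_3}\,dt'-i\int_{t_0}^tv^1_n\cj{v^2_n}v^3_n\,dt'.
\]
With $P_\infty=\mathrm{Id}$, the full and the truncated equations both take the form
\begin{equation}\label{duhamel}
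v=f+P_N\DD(v,v,v),\qquad f=P_Nf\in E,\qquad N\in\N\cup\{\infty\}.
\end{equation}

\begin{proposition}\label{PROP:lwp}
There is $\eps_0>0$ with the following property. Let $K\ge1$, $|I|\le K^{-2\dl}$ and $M^2\le\eps_0K^\dl$. If $\|f\|_{E_K}\le M$, then \eqref{duhamel} has a unique solution with $\|v\|_{X_K(I)}\le2M$. If $v$ and $\wt v$ are such solutions for $(f,\infty)$ and $(\wt f,N)$ respectively, then
\begin{equation}\label{stability}
\|v-\wt v\|_{X_K(I)}\le2\|f-\wt f\|_{E_K}+2\|v-P_Nv\|_{X_K(I)}.
\end{equation}
\end{proposition}

\subsection{Nonlinear estimates}
The following estimate will be used again in Section \ref{SEC:growth}.

\begin{lemma}\label{LEM:tri}
For nonnegative sequences $c^1,c^2,c^3$, let
\[
\TT(c^1,c^2,c^3)_n=\sum_{\Gamma(n)}\kappa\,c^1_{n_1}c^2_{n_2}c^3_{n_3},\qquad\kappa=\frac{\om(\nmax)^2}{\om(\nmin)|\phi|^{1/2}}.
\]
Then $\|\TT(c^1,c^2,c^3)\|_{E_K}\les K^{-\dl}\prod_{j=1}^3\|c^j\|_{E_K}$.
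\end{lemma}

\begin{proof}
Since $m$ is nonincreasing, \eqref{weights} gives
\[
\frac{\kappa\,m_{n_4}}{m_{n_1}m_{n_2}m_{n_3}}
\le\frac{\om(\nmax)}{m(\nmax)^2|\phi|^{1/2}}\cdot\frac{\om(\nmax)/m(\nmax)}{\om(\nmin)/m(\nmin)}
\le K^{-\dl}W\Big(\frac{\nmax}{\nmin}\Big)^{\frac12}.
\]
The bound on $\|m\TT\|_{\ell^2}$ follows from \eqref{quad1} and duality. It also bounds $\TT_n$ for $\jb n\le K$, because $m_n=1$ there.

If $\jb n>K$, then $\om(\nmax)=\om_n=1$ on $\Gamma(n)$, and \eqref{weights} gives
\[
\frac{\kappa}{m_{n_1}m_{n_2}}\le\frac{\om(\nmax)}{m(\nmax)^2|\phi|^{1/2}}\cdot\frac{\om_n}{\om(\nmin)}\le K^{-\dl}W\Big(\frac{\jb n}{\nmin}\Big)^{\frac12}.
\]
By the Cauchy--Schwarz inequality in $(n_1,n_2)$ and \eqref{count}, we obtain
\[
\TT_n\les K^{-\dl}\|mc^1\|_{\ell^2}\|mc^2\|_{\ell^2}\|c^3\|_{\ell^\infty}.\qedhere
\]
\end{proof}

\begin{lemma}\label{LEM:duhamel}
If $|I|\le K^{-2\dl}$, then $\DD$ maps $X_K(I)^3$ to $X_K(I)$, and
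\[
\|\DD(v^1,v^2,v^3)\|_{X_K(I)}\les K^{-\dl}\prod_{j=1}^3\|v^j\|_{X_K(I)}.
\]
\end{lemma}

\begin{proof}
Write $c^j=c^I(v^j)$. Since $|I|^{1/2}\le K^{-\dl}\le\om$, the bound \eqref{product} implies $\|v^1_{n_1}\cj{v^2_{n_2}}v^3_{n_3}\|_I\les c^1_{n_1}c^2_{n_2}c^3_{n_3}$. Applying Lemma \ref{LEM:osc}(i) to each nonresonant term, we find
\[
[\DD_n]_I\les\sum_{\Gamma(n)}|\phi|^{-\frac12}c^1_{n_1}c^2_{n_2}c^3_{n_3}+K^{-\dl}c^1_nc^2_nc^3_n.
\]
As $\DD_n(t_0)=0$, we have $\sup_I|\DD_n|\le\om_n[\DD_n]_I$. Also $\om_n|\phi|^{-1/2}\le\kappa$ on $\Gamma(n)$. Therefore
\[
c^I_n(\DD)\les\TT(c^1,c^2,c^3)_n+K^{-\dl}c^1_nc^2_nc^3_n.
\]
Lemma \ref{LEM:tri} now gives the estimate, together with the absolute convergence of the series defining $\DD_n$. Finally, $\DD$ preserves finitely supported sequences, which are dense in $X_K(I)$. Hence it takes values in $X_K(I)$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:lwp}}
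By Lemma \ref{LEM:duhamel}, on the ball of radius $2M$ in $X_K(I)$, the map $v\mapsto P_N\DD(v,v,v)$ has Lipschitz constant at most $CK^{-\dl}M^2$. This is at most $\frac12$ if $\eps_0$ is small. The map vanishes at $0$, and $\|f\|_{X_K(I)}=\|f\|_{E_K}\le M$. So the right-hand side of \eqref{duhamel} is a contraction of the ball into itself. The estimate \eqref{stability} follows from the identity
\[
v-\wt v=(v-P_Nv)+P_N(f-\wt f)+P_N\big(\DD(v,v,v)-\DD(\wt v,\wt v,\wt v)\big).
\]
This completes the proof. \qed

\section{Uniform growth estimates}\label{SEC:growth}

In this section and the next, $N$ is finite and $v_n(t)=e^{-it|n|^{2\al}}\Phi^N_t(u_0)_n$. Thus $v$ is smooth in time, and every sum involving $v$ is finite. From \eqref{veq},
\begin{equation}\label{action}
\partial_t|v_n|^2=-2\sum_{\Gamma(n)}\Im V_{\cj n},\qquad V_{\cj n}=e^{it\phi}v_{n_1}\cj{v_{n_2}}v_{n_3}\cj{v_{n_4}}.
\end{equation}
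The first two symmetries in \eqref{sym} preserve $V_{\cj n}$, and the third conjugates it.

\begin{proposition}\label{PROP:growth}
Let $R\ge1$, $\|u_0\|_E\le R$ and $T>0$. Then
\begin{equation}\label{growthN}
\sup_{0\le t\le T}\|v(t)\|_E\les R\,\big(\jb TR^2\big)^{\frac a{\dl-2a}}.
\end{equation}
Moreover, the sequence $b_n=\|v_n\|_{[0,T]}$ satisfies $\|b\|_E\le B$, with $B=B(R,T)$ independent of $N$.
\end{proposition}

\begin{proof}
For a large constant $C_0$, set
\[
K=\big(C_0\jb TR^2\big)^{\frac1{\dl-2a}},\qquad M=2K^aR,\qquad\tau=\tfrac12K^{-2\dl}.
\]
Then $\|v(0)\|_{E_K}\le M/2$ and $\jb TK^{-\dl}M^2=4/C_0$. We take $C_0$ so large that $M^2\le\eps_0K^\dl$, and that
\begin{equation}\label{fast}
\pi/|\phi|\le\tau\qquad\text{whenever }\cj n\in\Gamma\text{ and }\nmax>K.
\end{equation}
The latter is possible because $|\phi|\gtrsim\nmax^{2\al-2}$ and $\dl<\al-1$.

Suppose that $\|v(t)\|_{E_K}\le M$ on $[0,t_1]$, where $t_1\le T$. We will improve this bound at $t_1$. Let $I_t=[t-\tau,t+\tau]$ and $c(t)=c^{I_t}(v)$. By Proposition \ref{PROP:lwp} and uniqueness for ODEs, $\|c(t)\|_{E_K}\le2M$ for $t\in[0,t_1]$. By Lemma \ref{LEM:tri}, the numbers
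\[
e_n(t)=c_n(t)\,\TT\big(c(t),c(t),c(t)\big)_n
\]
then satisfy
\begin{equation}\label{ebound}
\sum_nm_n^2e_n(t)+\sup_ne_n(t)\les K^{-\dl}M^4,\qquad0\le t\le t_1.
\end{equation}

Consider the contribution to \eqref{action} of the interactions that involve a high frequency,
\[
F_n=-2\sum_{\Gamma(n),\ \nmax>K}\int_0^{t_1}\Im V_{\cj n}\,dt.
\]
By \eqref{fast}, Lemma \ref{LEM:osc}(ii) applies to each term. In this sum $\om(\nmax)=1$, so $|\phi|^{-1/2}\om(\nmin)^{-1}=\kappa$. Using \eqref{product}, we get
\begin{equation}\label{flux}
|F_n|\les e_n(0)+e_n(t_1)+\int_0^{t_1}e_n(t)\,dt.
\end{equation}

The remaining interactions, those with $\nmax\le K$, do not affect the modes with $\jb n>K$. They do not affect $\|mv\|_{\ell^2}^2$ either: for them $m_{n_4}=1$, and the sum of $\Im V_{\cj n}$ over $\{\nmax\le K\}$ vanishes by the third symmetry in \eqref{sym}. Hence
\begin{align*}
\|mv(t_1)\|_{\ell^2}^2&=\|mv(0)\|_{\ell^2}^2+\sum_nm_n^2F_n,\\
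|v_n(t_1)|^2&=|v_n(0)|^2+F_n\qquad\text{for }\jb n>K.
\end{align*}
For $\jb n\le K$, we simply use $|v_n(t_1)|\le\|mv(t_1)\|_{\ell^2}$. Combining these facts with \eqref{ebound} and \eqref{flux}, we obtain
\[
\|v(t_1)\|_{E_K}^2\le\|v(0)\|_{E_K}^2+C\jb TK^{-\dl}M^4\le\Big(\frac14+\frac{4C}{C_0}\Big)M^2\le\frac{M^2}2
\]
for $C_0$ large. By continuity, $\|v(t)\|_{E_K}\le M$ on all of $[0,T]$, which gives \eqref{growthN}.

For the last claim, partition $[0,T]$ into $\lceil TK^{2\dl}\rceil$ equal intervals $I$. On each of them, $\|c^I(v)\|_E\le2M$ by Proposition \ref{PROP:lwp}. It remains to note that $b_n\le(1+T^{1/2}K^\dl)\sum_Ic^I_n(v)$.
\end{proof}

\section{Uniform bounds on the energy increment}\label{SEC:energy}

We now assume \eqref{range}, and choose the parameters in \eqref{param} with $a>\frac12-s$. By \eqref{u0}, both $\|u_0\|_{H^{-a}}^2$ and $\|u_0\|_{\ell^4}^4$ have finite expectation. So $\mu_s$ is a Borel probability measure on $E$. We fix $T>0$ and $R\ge1$, and write
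\[
J=[0,T],\qquad\mathcal B_R=\{u_0\in E:\|u_0\|_E\le R\}.
\]
In this section, implicit constants may also depend on $T$ and $R$. Our goal is the following bound on the increment \eqref{Delta}.

\begin{proposition}\label{PROP:energy}
We have $\sup_N\int_{\mathcal B_R}|\Delta_N|\,d\mu_s<\infty$.
\end{proposition}

\subsection{A formula for the transported measure}
The law of $P_Nu_0$ has density proportional to $\exp(-\|\cdot\|_{H^s}^2)$ with respect to Lebesgue measure on the range of $P_N$. The truncated flow preserves Lebesgue measure by Liouville's theorem. Changing variables, we obtain
\begin{equation}\label{liouville}
\int F(\Phi^N_T(u_0))\,e^{-\Delta_N(u_0)}\,d\mu_s(u_0)=\int F(P_Nu_0)\,d\mu_s(u_0)
\end{equation}
for every Borel function $F\ge0$. Multiplying \eqref{action} by $\jb n^{2s}$, summing over $n$ and symmetrizing with \eqref{sym}, we also find
\begin{equation}\label{Deltaformula}
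\Delta_N=\frac12\Im\sum_\Gamma\psi\int_0^Te^{it\phi}v_{n_1}\cj{v_{n_2}}v_{n_3}\cj{v_{n_4}}\,dt.
\end{equation}

\subsection{Random estimates}
Write $v(t)=z+w(t)$, where $z=P_Nu_0$. Define
\begin{align*}
Z_n(t)&=\sum_{\Gamma(n)}z_{n_1}\cj{z_{n_2}}z_{n_3}\int_0^te^{it'\phi}dt',\\
\wt Z_n(t)&=\sum_{\Gamma(n)}\psi\,z_{n_1}\cj{z_{n_2}}z_{n_3}\int_0^te^{it'\phi}dt',\qquad
Y=\sum_n\cj{z_n}\,\wt Z_n(T).
\end{align*}
Fix $\theta\in(\frac1\al,1)$ and $\gamma\in(\frac12,1-\frac\theta2)$. Let $\Xi_N\ge0$ be given by
\[
\Xi_N^2=|Y|^2+\sum_n\Big(\jb n^{2s}|z_n|^6+\jb n^{2s}\|Z_n\|_{C^\gamma(J)}^2+\jb n^{-2s}\|\wt Z_n\|_{C^\gamma(J)}^2\Big).
\]

\begin{lemma}\label{LEM:random}
We have $\sup_N\E\,\Xi_N^2<\infty$.
\end{lemma}

\begin{proof}
First, $\E\sum_n\jb n^{2s}|z_n|^6\les\sum_n\jb n^{-4s}$, which is finite since $s>\frac14$.

On $\Gamma$, the sets $\{n_1,n_3\}$ and $\{n_2,n_4\}$ are disjoint. By independence and rotation invariance of the $g_n$, two monomials $g_{n_1}\cj{g_{n_2}}g_{n_3}\cj{g_{n_4}}$ are therefore orthogonal unless their indices agree up to $n_1\leftrightarrow n_3$ and $n_2\leftrightarrow n_4$. Likewise, two monomials $g_{n_1}\cj{g_{n_2}}g_{n_3}$ are orthogonal unless their indices agree up to $n_1\leftrightarrow n_3$. Moreover,
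\[
\Big|\int_{t'}^te^{ir\phi}dr\Big|^2\les|t-t'|^{2-\theta}|\phi|^{-\theta},\qquad\jb{n_4}^{2s}+|\psi|\les\nmax^{2s}.
\]
It follows that $\jb n^sZ_n$ and $\jb n^{-s}\wt Z_n$ satisfy the hypothesis of Lemma \ref{LEM:kol}, with $\beta=1-\frac\theta2$ and $D$ a constant multiple of
\[
D_n=\sum_{\Gamma(n)}\frac{\nmax^{4s}}{|\phi|^\theta\prod_{j=1}^4\jb{n_j}^{2s}}.
\]
For the same reasons, $\E|Y|^2\les\sum_nD_n$. The two largest of the numbers $\jb{n_j}$ are comparable, so Lemma \ref{LEM:phase} gives
\[
\sum_nD_n\les\sum_\Gamma\frac1{\nmin^{4s}|kl|^{\al\theta}}\les\sum_{n\in\Z}\frac1{\jb n^{4s}}\sum_{k,l\ne0}\frac1{|kl|^{\al\theta}}<\infty.\qedhere
\]
\end{proof}

\subsection{Energy estimates}
The rest of the argument is pathwise. We first show that $w$ lies in the Cameron--Martin space.

\begin{lemma}\label{LEM:smooth}
If $u_0\in\mathcal B_R$, then $\sum_n\jb n^{2s}\|w_n\|_J^2\les\Xi_N^2$.
\end{lemma}

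\begin{proof}
Let $b$ and $B$ be as in Proposition \ref{PROP:growth}. Let $I=[t_0,t_1]\subset J$ with $|I|\le1$, and put $d_n=\|w_n\|_I$. For $|n|\le N$ and $t\in I$,
\begin{align*}
w_n(t)={}&w_n(t_0)+i\big(Z_n(t)-Z_n(t_0)\big)-i\int_{t_0}^t|v_n|^2v_n\,dt'\\
&+i\sum_{\Gamma(n)}\int_{t_0}^te^{it'\phi}\big(w_{n_1}\cj{v_{n_2}}v_{n_3}+z_{n_1}\cj{w_{n_2}}v_{n_3}+z_{n_1}\cj{z_{n_2}}w_{n_3}\big)dt'.
\end{align*}
We have $|z_n|\le b_n$ and $|w_n|\le2B$, so $|v_n|^3\les|z_n|^3+B^2d_n$ on $I$. By Lemma \ref{LEM:osc}(i),
\begin{align*}
d_n\les{}&|w_n(t_0)|+\|Z_n\|_{C^\gamma(J)}+|z_n|^3+|I|B^2d_n\\
&+|I|^{\frac12}\sum_{\Gamma(n)}|\phi|^{-\frac12}\big(d_{n_1}b_{n_2}b_{n_3}+b_{n_1}d_{n_2}b_{n_3}+b_{n_1}b_{n_2}d_{n_3}\big).
\end{align*}
We measure $d$ in $H^s$ and $b$ in $H^{-a}$. Since $2a<\dl$ and $s\le\frac12$,
\[
|\phi|^{-\frac12}\,\nmax^{2a}\,\frac{\jb{n_4}^s}{\jb{n_j}^s}\le W\Big(\frac{\nmax}{\nmin}\Big)^{\frac12},\qquad j=1,2,3.
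\]
Thus \eqref{quad1} and duality give
\[
\|d\|_{H^s}\les\|w(t_0)\|_{H^s}+\Xi_N+|I|^{\frac12}B^2\|d\|_{H^s}.
\]
The sequence $d$ has finite support, so we can absorb the last term when $|I|$ is small in terms of $B$. We now start from $w(0)=0$ and iterate over a partition of $J$ into such intervals. Their number depends only on $R$ and $T$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:energy}]
Let $u_0\in\mathcal B_R$ and $d_n=\|w_n\|_J$, so that $\|d\|_{H^s}\les\Xi_N$ by Lemma \ref{LEM:smooth}. We substitute $v=z+w$ in the sum in \eqref{Deltaformula}, and sort the sixteen terms by the number of factors of $w$.

\smallskip\noindent\textbf{Case 1:} no factor of $w$. This term is $Y$, and $|Y|\le\Xi_N$.

\smallskip\noindent\textbf{Case 2:} one factor of $w$. By \eqref{sym}, the four such terms have the same modulus. By \eqref{young} and the Cauchy--Schwarz inequality, it is
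\[
\Big|\sum_n\int_0^T\cj{w_n}\,\wt Z_n'\,dt\Big|\les\sum_nd_n\|\wt Z_n\|_{C^\gamma(J)}\les\Xi_N^2.
\]

\smallskip\noindent\textbf{Case 3:} at least two factors of $w$, say in positions $i$ and $j$. Let $p,q$ be the other two positions. Both $\|z_n\|_J$ and $\|w_n\|_J$ are at most $2b_n$. By Lemma \ref{LEM:osc}(i), the inequality $\jb{n_p}^a\jb{n_q}^a\le\nmax^\dl$, and \eqref{quad2}, the term is bounded by a constant times
\[
\sum_\Gamma\frac{|\psi|}{|\phi|^{1/2}}\,d_{n_i}d_{n_j}b_{n_p}b_{n_q}\les\|d\|_{H^s}^2\|b\|_{H^{-a}}^2\les\Xi_N^2.
\]

Altogether $|\Delta_N|\les\Xi_N+\Xi_N^2$ on $\mathcal B_R$, and Lemma \ref{LEM:random} completes the proof.
\end{proof}

\section{Convergence of the truncated flow and quasi-invariance}\label{SEC:limit}

The full and truncated equations are invariant under $u(t,x)\mapsto\cj{u(-t,x)}$, and complex conjugation preserves $\mu_s$ and our norms. It is therefore enough to argue for positive times.

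\begin{proof}[Proof of Theorem \ref{THM:det}]
Fix $R\ge1$ and $T>0$, and let $\|u_0\|_E\le R$. Denote by $v^N$ the truncated solution in the variables of \eqref{veq}. By \eqref{growthN}, $\|v^N(t)\|_E\le R'$ on $[0,T]$ for some $R'=R'(R,T)$. Since $2a<\dl$, we may choose $K$ so that $M=K^aR'$ satisfies $M^2\le\eps_0K^\dl$. Partition $[0,T]$ into intervals $I_j=[t_j,t_{j+1}]$ of length at most $K^{-2\dl}$.

We construct $v$ inductively, starting from $v(0)=u_0=\lim_Nv^N(0)$. Suppose that $v^N(t_j)\to v(t_j)$ in $E$. Then $\|v(t_j)\|_{E_K}\le M$, so Proposition \ref{PROP:lwp} extends $v$ to $I_j$. By \eqref{stability}, $v^N\to v$ in $X_K(I_j)$. This proves existence on $[0,T]$ and convergence of the truncated flows, and \eqref{growth} follows from \eqref{growthN}. Applying \eqref{stability} with $N=\infty$ on each $I_j$ gives the Lipschitz dependence on $u_0$.

For uniqueness, let $v$ and $\wt v$ be two solutions on a compact interval $J$ that agree at one time. Let $R''$ bound both of their $X_1(J)$-norms. For every $I\subset J$, their $X_K(I)$-norms are at most $M=K^aR''$, and $M^2\le\eps_0K^\dl$ for large $K$. Proposition \ref{PROP:lwp}, applied on consecutive intervals of length at most $K^{-2\dl}$, shows that $v=\wt v$. Finally, our notion of solution is invariant under time translations of $u$, so uniqueness implies the group property.
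\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Choose $a>\frac12-s$ and $\dl$ satisfying \eqref{param}. Then $\mu_s(E)=1$, and Theorem \ref{THM:det} provides the flow. Different choices of $a$ and $\dl$ give the same flow almost surely, since it is the limit of $\Phi^N_t$.

\smallskip\noindent(i) Only the regularity of the nonlinear part remains to be shown. By Lemmas \ref{LEM:random} and \ref{LEM:smooth} and Fatou's lemma, the solution of the full equation satisfies
\[
\int_{\mathcal B_R}\sum_n\jb n^{2s}\sup_{0\le t\le T}|v_n(t)-v_n(0)|^2\,d\mu_s<\infty
\]
for all $R,T\in\N$. Hence $v-u_0$ is almost surely continuous in time with values in $H^s$. Applying the linear propagator gives the claim.

\smallskip\noindent(ii) Fix $T>0$, $R\ge1$ and $L>0$, and let $F:E\to[0,1]$ be continuous. On $\{\Delta_N\le L\}$ we use \eqref{liouville}. On $\{\Delta_N>L\}$ we use Markov's inequality and Proposition \ref{PROP:energy}. This yields
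\[
\int_{\mathcal B_R}F(\Phi^N_T(u_0))\,d\mu_s\le e^L\int F(P_Nu_0)\,d\mu_s+\frac{C(R,T)}L.
\]
By Theorem \ref{THM:det} and dominated convergence, the finite Borel measure $\nu=(\Phi_T)_\#(\mathbf 1_{\mathcal B_R}\mu_s)$ satisfies
\[
\int F\,d\nu\le e^L\int F\,d\mu_s+\frac{C(R,T)}L.
\]
Let $S\subset E$ be closed with $\mu_s(S)=0$. Letting $F$ decrease to $\mathbf 1_S$, and then $L\to\infty$, we find $\nu(S)=0$. A finite Borel measure on a metric space is inner regular with respect to closed sets, so $\nu\ll\mu_s$. Letting $R\to\infty$ gives $(\Phi_T)_\#\mu_s\ll\mu_s$. The same holds for $\Phi_{-T}=\Phi_T^{-1}$, so the two measures are equivalent.

\smallskip\noindent(iii) Fix any
\[
A>\frac{\frac12-s}{\dl_*-(1-2s)}.
\]
Given $\sigma<s-\frac12$, take $\dl$ close to $\dl_*$ and $a\in(\frac12-s,-\sigma]$ close to $\frac12-s$, so that \eqref{param} holds and $\frac a{\dl-2a}\le A$. Almost every $u_0$ belongs to the corresponding space $E$, and \eqref{growth} gives
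\[
\|\Phi_t(u_0)\|_{H^\sigma}\le\|\Phi_t(u_0)\|_E\les_{u_0,\sigma}\jb t^A.\qedhere
\]
\end{proof}

\end{document}
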